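\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\U}{e^{it\Delta^2}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[4NLS with many periodic directions]{Global well-posedness and its breakdown for fourth-order Schr\"odinger equations on waveguides with many periodic directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

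\begin{abstract}
We consider the defocusing fourth-order Schr\"odinger equation (4NLS) on $\R^d\times\T^n$ in the energy space, with $n$ arbitrary. The energy-critical equation is shown to be globally well-posed for large data when $d\ge1$, $d+n\ge8$ and $n\le 3d+4$. When $n\ge3d+9$ it has no Lipschitz flow, even for small data, and neither do some energy-subcritical equations. The cubic equation on $\R^d\times\T^{8-d}$ has a Lipschitz flow if and only if $d\ge1$. On $\T^n$, $n\ge9$, we find the threshold power, $p=\frac4{n-6}$, which lies strictly below the energy-critical one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Statement of main results}
Let $X=\R^d\times\T^n$, where $\T=\R/2\pi\Z$, $d\ge0$, $n\ge1$ and $D:=d+n\ge5$. Our subject is the defocusing problem
\begin{equation}\label{eq}
(i\partial_t+\Delta^2)u+|u|^pu=0,\qquad u(0)=u_0\in H^2(X),\qquad 0<p\le\frac8{D-4}.
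\end{equation}
The endpoint $p=\frac8{D-4}$ is energy-critical. With $Q=p+2$, the mass and the energy are
\[
M(u)=\int_X|u|^2,\qquad E(u)=\int_X\frac12|\Delta u|^2+\frac1Q|u|^Q .
\]
Yu, Yue and Zhao \cite{YYZ} studied global well-posedness and scattering for $d\ge5$, $n\le3$ and $\frac8d<p<\frac8{D-4}$. They asked about the critical powers, and about global well-posedness for larger $n$. We address the global Cauchy problem in both situations. The answer turns out not to be determined by scaling.

A \emph{weak solution} on an interval $I$ is a distributional solution in $L^\infty(I;H^2)$. It belongs to $C(I;L^2)$, is weakly continuous in $H^2$, and conserves mass. Writing $u_\la$ for the Littlewood--Paley pieces of $u$, set
\[
\|u\|_{Z(I)}^Q=\sum_{\la}\la^4\Big(\|u_\la\|_{L^Q(I\times X)}^Q+\|\la^{-4}\partial_tu_\la\|_{L^Q(I\times X)}^Q\Big).
\]
We call \eqref{eq} \emph{globally well-posed} if the following statements hold.
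\begin{itemize}
\item Every $u_0\in H^2$ has a solution $u\in C(\R;H^2)$ with finite $Z$-norm on bounded intervals. It is unique among weak solutions with finite $Z$-norm, and it conserves $M$ and $E$.
\item The map $u_0\mapsto u$ is continuous from $H^2$ to $C([-T,T];H^2)$ for every $T$, and
\begin{equation}\label{lip}
\sup_{|t|\le T}\|u(t)-v(t)\|_{2}\le C(R,T)\|u_0-v_0\|_2\qquad\text{if }\|u_0\|_{H^2},\|v_0\|_{H^2}\le R .
\end{equation}
\end{itemize}

\begin{theorem}[The energy-critical case]\label{thm1}
Let $d\ge1$, $D\ge8$, $n\le3d+4$ and $p=\frac8{D-4}$. Then \eqref{eq} is globally well-posed.
\end{theorem}

\begin{theorem}[The energy-subcritical case]\label{thm2}
Let $0<p<\frac8{D-4}$. Assume $(n-d-4)p<4$ if $d\ge1$, and $(n-6)p<4$ if $d=0$. Then \eqref{eq} is globally well-posed.
\end{theorem}

Restrictions of this kind are necessary, whatever function spaces one works in. A \emph{Lipschitz flow} is a family $\mathcal S$ of global weak solutions, invariant under translations in space and time, for which there are $R,T,C>0$ such that:
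\begin{enumerate}
\item[(i)] every $f$ with $\|f\|_{H^2}<R$ is the initial value of some $u\in\mathcal S$ with $\|u\|_{L^\infty H^2}\le C\|f\|_{H^2}$;
\item[(ii)] $\|u(t)-v(t)\|_2\le C\|u(0)-v(0)\|_2$ for all $u,v\in\mathcal S$ and $|t|\le T$.
\end{enumerate}
If \eqref{eq} is globally well-posed, its solutions with $M+E\le1$ form a Lipschitz flow.

\begin{theorem}[Breakdown]\label{thm3}
Equation \eqref{eq} has no Lipschitz flow if $(n-d-6)p>4$, or if $X=\T^8$ and $p=2$. If $X=\T^n$, $n\ge9$, $p=\frac4{n-6}$ and a Lipschitz flow exists, then the squares form a $\La(Q)$ set, that is,
\begin{equation}\label{rudin}
\Big\|\sum_{m\ge1}a_me^{itm^2}\Big\|_{L^Q(\T)}\ls\|a\|_{\ell^2}.
\end{equation}
\end{theorem}

\begin{remark}
For the energy-critical power, $(n-d-6)p>4$ means $n\ge3d+9$. So, up to an additive constant, each Euclidean direction compensates for three periodic ones. In dimension eight the answer is complete: the cubic equation on $\R^d\times\T^{8-d}$ is globally well-posed in the above sense if and only if $d\ge1$.
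\end{remark}

\begin{remark}
On $\T^n$, $n\ge9$, Theorems \ref{thm2} and \ref{thm3} decide every power in \eqref{eq} except $p=\frac4{n-6}$. Well-posedness at that power would give \eqref{rudin} for an exponent in $(2,4)$, which is a case of Rudin's problem \cite{Rudin}.
\end{remark}

\begin{remark}
Differences are measured in $L^2$ because the nonlinearity has little smoothness when $p$ is small. Theorem \ref{thm3} does not assert non-uniqueness or discontinuity of the solution map.
\end{remark}

\subsection{Background}
On $\R^D$, the energy-critical 4NLS was solved by Pausader \cite{Pau} for $D=8$ and by Miao, Xu and Zhao \cite{MXZ} for $D\ge9$. On waveguides, \cite{YYZ} follows Tzvetkov and Visciglia \cite{TV} in treating the torus by Sobolev embedding, which requires $n\le3$. For local theory on compact manifolds and tori, see \cite{Dinh,Wang}.

For the second-order energy-critical equation, small data on $\T^3$ were treated by Herr, Tataru and Tzvetkov \cite{HTT}. Large data were treated by Ionescu and Pausader on $\T^3$ and $\R\times\T^3$ \cite{IP1,IP2}, by Yue on $\T^4$ \cite{Yue}, and by Kwak on tori of higher dimension \cite{Kwak}. For critical problems on waveguides see also \cite{Luo}.

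The group $\U$ differs from $e^{it\Delta}$ in one relevant respect. A wave of frequency $\la$ focuses only for a time $\la^{-4}$, while the eigenfunctions of the torus, which never disperse, are the same for both groups. For large $n$ the eigenfunctions become the main obstruction. Instability caused by eigenfunctions was found on spheres by Burq, G\'erard and Tzvetkov \cite{BGT1}, who also observed that a smooth flow map forces multilinear Strichartz estimates \cite{BGT2}. We derive a Strichartz estimate from Lipschitz dependence alone, using a form of the Poincar\'e--Cartan action identity.

Our linear estimates combine decoupling \cite{BD} with the level set arguments of \cite{Bo93,BD0,KV}. The localization in temporal frequency comes from \cite{HTT}. In the nonlinear theory, $|u|^{p/2}$ is treated as a smooth perturbation in the sense of Kato \cite{Kato66}, and regularity is recovered from the time variable, as in \cite{Kato87}. The large data argument counts concentration intervals as in \cite{Bo99}. It uses the extinction of profiles from \cite{IP1,IP2}, and Kwak's idea \cite{Kwak} of studying weak limits of nonlinear solutions through their scattering data.

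\subsection{Organization of the rest of this paper}
Section \ref{sec2} contains the Strichartz estimates. Section \ref{sec3} develops the local theory and proves Theorem \ref{thm2}. Theorems \ref{thm1} and \ref{thm3} are proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} lists what is left open.

\subsection{Notations}
Points of $X$ are $z=(x,\alpha)$, and frequencies are $\zeta=(\xi,k)\in\R^d\times\Z^n$. For $\la=1,2,4,\dots$, $P_\la$ is the smooth projection to $|\zeta|\sim\la$ (to $|\zeta|\ls1$ if $\la=1$). We write $F(u)=|u|^pu$, $\ip{f,g}=\int f\bar g$ and $\delta_hu(t)=u(t+h)-u(t)$. Estimates containing $\ep$ hold for every $\ep>0$. Put
\[
\theta_r=\frac12-\frac1r,\qquad\theta=\theta_Q=\frac p{2Q},\qquad s(r)=\frac D2-\frac{D+4}r=(D+4)\theta_r-2 .
\]
Then $D\theta\le2$, so $H^2\subset L^Q$. In the critical case $D\theta=2$ and $s(Q)=4\theta$. In Sections \ref{sec2}--\ref{sec4}, ``critical'' and ``subcritical'' refer to the hypotheses of Theorems \ref{thm1} and \ref{thm2}.

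\section{Useful estimates}\label{sec2}
Let $\la\le\La$ be dyadic. A \emph{$(\la,\La)$-block} is a set of frequencies, contained in a cube of side $\la$, on which $|\zeta|\sim\La$ and $|\zeta|^4$ varies by at most $\la^4$. For $\la\ge2$, the Fourier support of $P_\la$ is a union of $O(1)$ $(\la,\la)$-blocks. The piece $P_1$ is always handled by Bernstein's inequality.

\begin{proposition}[Strichartz estimates]\label{str}
There is $\sigma>0$ such that, if $\hat f$ is supported in a $(\la,\La)$-block,
\[
\|\U f\|_{L^Q([0,1]\times X)}\ls\la^{4\theta}\kappa(\la,\La)\|f\|_2,\qquad
\kappa(\la,\La):=\begin{cases}\la^{-\sigma}&\text{(subcritical)},\\ \min(\la/\La,\La/\la)^\sigma&\text{(critical)}.\end{cases}
\]
In the critical case there is also $r_0\in(2,Q)$ with $\|\U P_\la f\|_{L^{r_0}([0,1]\times X)}\ls\la^{s(r_0)}\|f\|_2$.
\end{proposition}

We first record what dispersion gives. After cutting a block into $O(1)$ pieces, choose a bump function $\chi((\zeta-\zeta_0)/\la)\ge0$ equal to $1$ on it and supported where $|\zeta|\sim\La$. Let $\mathcal K(t,z)$ be the kernel of this multiplier composed with $\U$. The Hessian of $|\zeta|^4$ is positive definite, with eigenvalues $\sim\La^2$. Stationary phase in $\xi$, for each $k$, gives
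\begin{equation}\label{disp}
|\mathcal K(t,z)|\ls\la^D(1+\la^2\La^2|t|)^{-\nu/2}
\end{equation}
with $\nu=d$. If $\La^3|t|\ll1$, this holds with $\nu=D$. Indeed, $\mathcal K$ is the periodization of the kernel on $\R^D$, which is then $O_N(\la^D(\la|z|)^{-N})$ for $|z|\ge1$. On any set of times where \eqref{disp} holds, interpolation with the $L^2$ bound and Young's inequality in $t$ give
\begin{equation}\label{young}
\|\mathcal K*\|_{L^{r'}_{t,z}\to L^r_{t,z}}\ls\la^{2s(r)}(\la/\La)^{4/r}\qquad\text{if }\theta_r>\frac1{\nu+2}.
\end{equation}
For larger $n$ we need two lemmas. The point of the first is its uniformity in the position of the cube.

\begin{lemma}\label{eig}
Let $n\ge5$, and let $\varphi$ be an eigenfunction of $-\Delta$ on $\T^n$ with Fourier support in a cube of side $\la$. For $2\le r\le\infty$,
\[
\|\varphi\|_r\ls\la^{\ep+\max(2\theta_r,\,n\theta_r-1)}\|\varphi\|_2 .
\]
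If the eigenvalue is $O(\la^2)$, then $\|\varphi\|_r\ls\la^{\ep+n\theta_r-1}\|\varphi\|_2$ whenever $\theta_r\ge\frac1{n-1}$.
\end{lemma}

\begin{proof}
The second statement is \cite[Theorem 2.7]{BD}. For the first, let $m$ be the eigenvalue, $\|\varphi\|_2=1$, and $\la$ large. By \cite[Theorem 2.4]{BD} and Galilean invariance, $\|e^{it\Delta}g\|_{L^{2+4/n}(\T^{n+1})}\ls\la^\ep\|g\|_2$ whenever $\hat g$ is supported in the cube. Hence
\begin{equation}\label{dec}
\|\varphi\|_{2+4/n}\ls\la^\ep .
\end{equation}
Take a tensor product bump $\chi\ge0$ with $\chi((k-k_0)/\la)=1$ on the cube, and put
\[
W(s,\alpha)=\sum_k\chi\Big(\frac{k-k_0}\la\Big)e^{2\pi is(|k|^2-m)+ik\cdot\alpha},\qquad K=\int_0^1W\,ds .
\]
Each $s$ has a reduced approximation $a/q$ with $q\le\la$ and $|s-a/q|\le1/(q\la)$. Weyl's inequality \cite[Lemma 3.18]{Bo93} gives $|W|\ls\la^{n+\ep}B^{-n/2}$, where $B=q(1+\la^2|s-a/q|)$. The set where $B\le B_0$ has measure $O(B_0^2\la^{-2})$. In particular $\|\varphi\|_\infty^2\ls K(0)\ls\la^{n-2+\ep}$.

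For $1\le Y\le c\la$ let
\[
\omega(s)=\sum_{q\le Y}\sum_{(a,q)=1}\eta\Big(\frac{q\la^2}Y\Big(s-\frac aq\Big)\Big),
\]
where $0\le\eta\le1$ is a bump equal to $1$ on $[-1,1]$. The summands have disjoint supports and $\hat\omega(0)\le\frac12$. We have $(1-\hat\omega(0))K=K_1+K_2$, where
\[
K_1=\int_0^1(1-\omega)W\,ds,\qquad K_2=\sum_{|k|^2\ne m}\chi\Big(\frac{k-k_0}\la\Big)\hat\omega(m-|k|^2)e^{ik\cdot\alpha}.
\]
Since $B>Y$ where $\omega\neq1$, we get $\|K_1\|_\infty\ls\la^{n-2+\ep}Y^{2-n/2}$. Ramanujan sums are bounded by $\gcd(q,l)$. So for $l\ne0$ the divisor bound gives
\[
|\hat\omega(l)|\ls\frac Y{\la^2}\Big(1+\frac{|l|}{\la^2}\Big)^{-1}\sum_{q\le Y}\frac{\gcd(q,l)}q\ls\la^{\ep-2}Y .
\]
Let $A=\{|\varphi|>h\}$ and $g=1_A\varphi/|\varphi|$. Then
\[
h^2|A|^2\ls\ip{K*g,g}\ls\la^{n-2+\ep}Y^{2-n/2}|A|^2+\la^{\ep-2}Y|A| .
\]
If $C\la^{n/4+\ep}\le h\le\|\varphi\|_\infty$, the choice $Y=(C\la^{n-2+\ep}h^{-2})^{2/(n-4)}$ is admissible and lets us absorb the first term. Thus $|A|\ls\la^{C\ep+4/(n-4)}h^{-r}$, where $r=2+\frac4{n-4}$. By \eqref{dec}, smaller values of $h$ contribute at most $\la^{C\ep+\frac n4(r-2-\frac4n)}=\la^{C\ep+4/(n-4)}$ to $\|\varphi\|_r^r$. This proves the lemma for $\theta_r=\frac1{n-2}$. Interpolation with $r=2$ and $r=\infty$ gives the rest.
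\end{proof}

Given a $(\la,\La)$-block, let $\Gamma$ be its image under $(\xi,k)\mapsto(\xi,|k|^2)$. For $(\xi,m)\in\Gamma$ we have $|\xi-\xi_0|\ls\la$, and $\mu=|\xi|^2+m$ lies within $O(\la^4/\La^2)$ of some $\mu_0\sim\La^2$. Let $B_r$ be the norm, from $L^2(\Gamma)$ to $L^r([0,1]\times\R^d)$, of the operator
\[
g\mapsto\sum_m\int e^{ix\cdot\xi+it(|\xi|^2+m)^2}g(\xi,m)\,d\xi .
\]

\begin{lemma}\label{scal}
\begin{enumerate}
\item[(a)] If $d=0$, then $B_r\ls\la^{\ep+\max(0,\,4\theta_r-1)}$.
\item[(b)] If $d\ge1$ and $0<\theta_r\le\frac1{d+2}$, then for some $c>0$,
\[
B_r\ls\la^{\ep+\max((d+4)\theta_r-1,\,(2-d)\theta_r)}(\la/\La)^c .
\]
\item[(c)] If $d\ge1$, $\La=\la$, and $\theta_r\le\frac1{2d+2}$ is close enough to $\frac1{2d+2}$, then $B_r\ls\la^{(d+4)\theta_r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\La\ge\la^2$, there are $O(1)$ values of $m$. Otherwise the divisor bound for sums of two squares gives $B_4\ls\la^\ep$. Interpolate with $B_2\ls1$ and $B_\infty\ls\la$.

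(b) After cutting $\Gamma$ into $O(1)$ pieces, choose a bump $b(\mu)\ge0$ at scale $\la^2$, equal to $1$ on $\Gamma$ and supported where $\mu\sim\La^2$. By $TT^*$, it suffices to bound convolution with
\[
K(t,x)=\sum_{m\in\Z}\int e^{ix\cdot\xi+it(|\xi|^2+m)^2}b(|\xi|^2+m)e^{-|\xi-\xi_0|^2/\la^2}d\xi,\qquad|t|\ls1,
\]
from $L^{r'}$ to $L^r$. Poisson summation in $m$ gives $K=\sum_{j\in\Z}A_j(t)G_j(x)$, where
\[
A_j(t)=\int e^{i(t\mu^2-2\pi j\mu)}b(\mu)\,d\mu,\qquad G_j(x)=\int e^{ix\cdot\xi+2\pi ij|\xi|^2-|\xi-\xi_0|^2/\la^2}d\xi .
\]
Split $K$ smoothly into a piece with $|t|\ls\La^{-2}$ and dyadic pieces $K_\tau$ with $|t|\sim\tau\gg\La^{-2}$. We regard the first piece as $K_\tau$ with $\tau=\La^{-2}$. For fixed $\xi$ the numbers $(|\xi|^2+m)^2$ are $c\La^2$-separated, so convolution with $K_\tau$ has norm $O(\tau)$ on $L^2$. We claim that
\begin{equation}\label{ksup}
\|K_\tau\|_\infty\ls\la^2(\tau\La^2)^{-d/2}+\la^{d+2}(\tau\La^2)^{-N}.
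\end{equation}
For the first piece this is the trivial bound. For the others, note that $|G_j|\ls\min(\la^d,|j|^{-d/2})$ and $|A_j|\ls\min(\la^2,\tau^{-1/2})$. The interval $\frac t\pi\operatorname{supp}b$ has length $O(\tau\la^2)$ and lies at distance $\sim\tau\La^2$ from $0$. If $j$ is at distance $\ell\ge1$ from it, integration by parts gives $|A_j|\ls\la^2\ell^{-N}$. Hence $\sum_j|A_j|\ls\la^2$, and the indices with $|j|\not\sim\tau\La^2$ contribute only to the last term of \eqref{ksup}. This proves the claim.

By interpolation, the norm of $K_\tau*$ from $L^{r'}$ to $L^r$ is at most a constant times
\begin{equation}\label{ktau}
\tau^{1-(d+2)\theta_r}\la^{(4-2d)\theta_r}(\la/\La)^{2d\theta_r}+(\tau\La^2)^{-1}\la^{2(d+4)\theta_r-2}(\la/\La)^{2-4\theta_r}.
\end{equation}
Summation over the $O(\log2\La)$ values of $\tau$ gives (b).

(c) Take $\xi_0=0$. The two powers of $\la$ in \eqref{ktau} agree when $\theta_r=\frac1{2d+2}$. So it is enough to gain a fixed power of $\la$ over $\la^{(4-2d)\theta_r}$ in the first term. Let $\beta=\frac1{10(d+1)}$ and $0<\eta\ll\beta$. If $\tau\le\la^{-\eta}$, the gain is visible in \eqref{ktau}. Otherwise split $K_\tau$ smoothly into the parts $|x|\ls\la^{1+\beta}$ and $|x|\gs\la^{1+\beta}$. All cutoffs in $t$ and $x$ are Fourier transforms of measures of bounded mass, so they preserve convolution bounds.

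In the first part we may restrict $\xi$ smoothly to $|\xi|\ls\rho:=\la^{-1+2\beta}$. The error is $O(\la^{-N})$, because elsewhere $|4t\mu\xi|\gs\la^{1+2\beta-\eta}\gg|x|$. For the remaining $\xi$ we have $(|\xi|^2+m)^2-m^2=O(\la^{4\beta})$. Taylor expansion removes this difference on time intervals of length $\la^{-4\beta}$. Since $r\le4$, part (a) and Bernstein's inequality in $x$ bound the first part by
\[
(\la^{2\beta+\ep}\rho^{d\theta_r})^2\ls\la^{-2d\theta_r+7\beta}.
\]
This is a gain, as $7\beta<4\theta_r$.

In the second part only $|j|\sim J:=\tau\la^2$ matter. Completing the square gives $A_j(t)=\tau^{-1/2}e^{-i\pi^2j^2/t}a_t(j)$. Here $a_t$ is a Schwartz function of $(\pi j/t-\mu_0)/\la^2$, with uniform bounds since $|t|\la^4\ge1$. Also
\[
G_j(x)=(\pi/w_j)^{d/2}\exp\Big(-\frac{|x|^2}{4\la^2|w_j|^2}\Big)\exp\Big(-\frac{i\pi j|x|^2}{2|w_j|^2}\Big),\qquad w_j=\la^{-2}-2\pi ij .
\]
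The middle factor is monotone in $|j|$, and is negligible unless $|x|\le\la^{3+\eta}$. The third derivative in $j$ of the total phase has size $\gamma=|x|^2J^{-4}$, and $\la^{-6+2\beta}\ls\gamma\ls\la^{-2+6\eta}$. Van der Corput's test \cite[Theorem 5.11]{Tit} bounds such exponential sums of length $O(J)$ by $J\gamma^{1/6}+J^{1/2}\gamma^{-1/6}\ls\la^{2-\beta/3}$. By partial summation, this part of the kernel is $O(\la^{2-d-\beta/3+C\eta})$. Interpolation with the $L^2$ bound gives the gain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{str}]
\textbf{Step 1. (The case $n\le d+3$.)} Here $\frac2D>\frac1{d+2}$, so \eqref{young} with $\nu=d$ gives both critical estimates. In the subcritical case choose $r$ with $\max(\theta,\frac1{d+2})<\theta_r<\frac2D$. Then $s(r)<4\theta_r$, and we interpolate with $r=2$.

\textbf{Step 2. (The case $n\ge d+4$, with a loss.)} Now $n\ge5$ and $\theta\le\frac1{d+2}$. Let $f_m(\xi,\alpha)$ be the Fourier transform in $x$ of the part of $f$ with $|k|^2=m$. Apply Lemma \ref{scal} for fixed $\alpha$, and then Minkowski's inequality:
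\[
\|\U f\|_{L^r}\ls B_r\Big(\sum_m\int\|f_m(\xi,\cdot)\|_{L^r(\T^n)}^2d\xi\Big)^{1/2}.
\]
Thus the exponents in Lemmas \ref{eig} and \ref{scal} add. For $r=Q$ the possible sums are
\begin{align*}
&(d+6)\theta-1,\quad(4-d)\theta,\quad(D+4)\theta-2,\quad(n-d+2)\theta-1&&(d\ge1),\\
&6\theta-1,\quad2\theta,\quad(n+4)\theta-2,\quad n\theta-1&&(d=0).
\end{align*}
In the subcritical case all of them are less than $4\theta$. For the last entry of each line, this is exactly the extra hypothesis of Theorem \ref{thm2}. That case is finished.

In the critical case $\theta=\frac2D\ge\max(\frac1{n-2},\frac1{2d+2})$, and we obtain the bound $\la^{4\theta+\ep}(\la/\La)^c$. For any fixed $\eta>0$, this suffices when $\La\ge\la^{1+\eta}$. Next choose $r_1<Q$ close to $Q$, with $\theta_{r_1}>\frac1{n-1}$. The second statement of Lemma \ref{eig}, with Lemma \ref{scal}(b) if $n<3d+4$ and (c) if $n=3d+4$, gives
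\begin{equation}\label{lossy}
\|\U P_\La f\|_{L^{r_1}}\ls\La^{s(r_1)+\ep}\|f\|_2 .
\end{equation}

\textbf{Step 3. (Removal of the loss.)} Fix $r_0\in(r_1,Q)$ and let $r\in\{r_0,Q\}$. Let $\La\le\la^{1+\eta}$ with $\eta$ small and $\la$ large, and normalize $\|f\|_2=1$. For $|t|\le\la^{-7/2}$ we use \eqref{young} with $\nu=D$. For larger $|t|$, \eqref{disp} gives $|\mathcal K|\ls\la^{D-d/4}$. As in Lemma \ref{eig}, the set $A=\{|\U f|>h\}\subset[0,1]\times X$ satisfies
\[
h^2|A|^2\ls\la^{2s(r_1)}(\la/\La)^{4/r_1}|A|^{2/r_1'}+\la^{D-d/4}|A|^2 .
\]
So $|A|\ls h^{-r_1}\la^{r_1s(r_1)}(\la/\La)^2$ for $h\ge C\la^{D/2-d/8}$. Since $|\U f|\ls\la^{D/2}$, these levels contribute $O(\la^{rs(r)}(\la/\La)^2)$ to $\|\U f\|_r^r$. By \eqref{lossy}, the lower levels contribute $O(\la^{rs(r)-(r-r_1)d/8+C\eta})$, which is smaller if $\eta$ is small.
\end{proof}

\section{Well-posedness theory}\label{sec3}
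Decrease $\sigma$ so that $\sigma<4\theta$, and so that $\sigma\le2-D\theta$ in the subcritical case. All intervals in this section have length at most $1$. Let $\la_I$ be the least dyadic number with $\la_I^4|I|\ge2$, so that $\la_I^4|I|\sim1$. Put
\[
[\rho]_\la=\la^{4/Q}\big(\|\rho\|_{L^Q(I\times X)}+\la^{-4}\|\partial_t\rho\|_{L^Q(I\times X)}\big).
\]

\begin{lemma}\label{weight}
Let $v=\U f$. If $\la\ge\la_I$ and $\rho$ has spatial frequencies $O(\la)$, then
\begin{equation}\label{w1}
\int_{I\times X}|\rho|^p|v|^2\ls[\rho]_\la^p\sum_\La\kappa(\la,\La)^2\|f_\La\|_2^2 .
\end{equation}
For arbitrary $\rho$,
\begin{equation}\label{w2}
\int_{I\times X}|\rho|^p|v|^2\ls\|\rho\|_{Z(I)}^p\|f\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Divide $I\times X$ into cells $\omega$ of duration $\sim\la^{-4}$ and side $\sim\la^{-1}$. Sobolev's inequality in $t$ and the local Bernstein inequality in $z$ give $\sum_\omega\sup_\omega|\rho|^Q\ls\la^D[\rho]_\la^Q$. Let $\Phi_\omega\ge1_\omega$ be a periodized Schwartz function adapted to $\omega$, with temporal frequencies $O(\la^4)$ and spatial frequencies $O(\la)$. Then $W=\sum_\omega\Phi_\omega\sup_\omega|\rho|^p$ majorizes $|\rho|^p$ on $I\times X$. For $t_0\in I$,
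\[
\|(1+|t-t_0|)^2W\|_{L^{Q/p}(\R\times X)}\ls\la^{-8\theta}[\rho]_\la^p .
\]
For the part of $f$ with $|\zeta|\le C\la$, H\"older's inequality and Proposition \ref{str} bound $\int W|v|^2$ by
\[
[\rho]_\la^p\Big(\sum_{\La\ls\la}(\La/\la)^{4\theta}\kappa(\La,\La)\|f_\La\|_2\Big)^2,
\]
which is acceptable since $\sigma<4\theta$. Partition the other frequencies into blocks, using a grid of side $\la$ in $\zeta$ and a grid of spacing $\la^4$ in $|\zeta|^4$. By the Fourier support of $W$, each block interacts with $O(1)$ others in $\int W|v|^2$. H\"older's inequality and Proposition \ref{str} on each block give \eqref{w1}.

For \eqref{w2}, the low frequencies of $\rho$ satisfy, by Bernstein's inequality and $(D-4)p\le8$,
\[
\int_I\|\rho_{<\la_I}\|_\infty^p\,dt\ls|I|^{2/Q}\la_I^{(D-4)p/Q}\|\rho\|_Z^p\ls\|\rho\|_Z^p .
\]
With $q=\max(1,p)$, the functional $\rho\mapsto(\int|\rho|^p\,d\mathfrak m)^{1/q}$ is subadditive for any measure $\mathfrak m$. In the subcritical case we take $d\mathfrak m=|v|^2\,dz\,dt$ and sum \eqref{w1}. In the critical case we use $|v_\La v_{\La'}|\,dz\,dt$ and Cauchy--Schwarz to get
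\[
\int_{I\times X}|\rho_{\ge\la_I}|^p|v_\La v_{\La'}|\ls\|\rho\|_Z^p\Big(\sum_\la\big(\kappa(\la,\La)\kappa(\la,\La')\big)^{1/q}\Big)^q\|f_\La\|_2\|f_{\La'}\|_2 .
\]
The middle factor is $O(\min(\La/\La',\La'/\La)^{\sigma/2})$, and Schur's test applies.
\end{proof}

\begin{lemma}\label{lin}
Let $V=|\rho_1|^p+|\rho_2|^p$, where $\rho_i\in L^\infty(I;H^2)$ and $\|\rho_i\|_{Z(I)}\le A$. Suppose that $w\in L^\infty(I;H^2)$ solves $(i\partial_t+\Delta^2)w=G+G'$ with $|G|\ls V|w|$. Then, for $t_0\in I$,
\[
\|w\|_{L^\infty L^2}+\|V^{1/2}w\|_{L^2(I\times X)}\ls_A\mathcal N:=\|w(t_0)\|_2+\|G'\|_{L^1L^2}.
\]
Moreover $\|w_\la\|_{L^Q}\ls_A\la^{4\theta}\kappa(\la,\la)\mathcal N$. In the critical case, also $\|w_\la\|_{L^{r_0}}\ls_A\la^{s(r_0)}\mathcal N$.
\end{lemma}

\begin{proof}
The function $\mathfrak m(J)=\sum_i\|\rho_i\|_{Z(J)}^Q$ is a measure without atoms. By \eqref{w2}, $V^{1/2}\U$ maps $L^2$ to $L^2(J\times X)$ with norm $O(\mathfrak m(J)^\theta)$. Bisect $J$ repeatedly with respect to $\mathfrak m$. This decomposes $\{s<t\}$ into products of sibling intervals, and the products of one generation have disjoint sides. Hence
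\[
g\mapsto V^{1/2}\int_{s<t}e^{i(t-s)\Delta^2}V^{1/2}g(s)\,ds
\]
has norm $\ls\sum_j(2^{-j}\mathfrak m(J))^{2\theta}\ls\mathfrak m(J)^{2\theta}$ on $L^2(J\times X)$. We know that $V^{1/2}w\in L^2$, since $H^2\subset L^Q$. So Duhamel's formula gives the first estimate when $\mathfrak m(J)$ is small, and we iterate over $O_A(1)$ such intervals. The other estimates follow from Proposition \ref{str}, the dual of \eqref{w2}, and the Christ--Kiselev lemma \cite{CK}, which applies since $Q,r_0>2$.
\end{proof}

The next lemma is the basic nonlinear estimate. It holds uniformly for $F$ and for the truncations $F_N(u)=\min(|u|,N)^pu$, because it uses only $F(0)=0$ and $|F(a)-F(b)|\ls(|a|^p+|b|^p)|a-b|$. For a solution on $I=[t_0,t_1]$, set $Q_1=(1+p)Q$ and
\begin{gather*}
c_\la=\sum_\mu\min\Big(\frac\la\mu,\frac\mu\la\Big)^{\frac1{1+p}}\mu^2\|u_\mu(t_0)\|_2,\qquad A_\la=\la^{2-D/2}\|u_\la\|_{L^\infty(I\times X)},\\
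e_\la=\begin{cases}\la^{-\sigma}c_\la&\text{(subcritical)},\\ c_\la^{r_0/Q}A_\la^{1-r_0/Q}&\text{(critical)},\end{cases}\qquad
\tilde e_\la=\min(1,\la/\la_I)^{4/Q_1}e_\la .
\end{gather*}

\begin{lemma}\label{apriori}
For each $R$ there is $\delta\in(0,1)$ with the following property. If $u$ is a weak solution on $I$ with $\|u\|_{L^\infty H^2}\le R$ and $\|u\|_{Z(I)}\le\delta$, then $\|u\|_{Z(I)}\ls_R\|\tilde e\|_{\ell^Q}$.
\end{lemma}

\begin{proof}
Constants may depend on $R$. Note that $\|c\|_{\ell^2}+\sup_\la A_\la\ls1$, so $\|\tilde e\|_{\ell^Q}\ls1$.

\textbf{Step 1. (Time differences.)} Let $0<h\le\min(2\la^{-4},|I|)$ and $g=P_{\le\la}u(t_0)$. Since $(D-4)p\le8$, Bernstein's inequality gives $\|u_\mu\|_{2p+2}\ls\mu^{2/(1+p)}\mu^2\|u_\mu\|_2$. Therefore
\[
\|u(t_0)-g\|_2\ls\la^{-2}c_\la,\qquad\|\Delta^2g+F(g)\|_2\ls\la^2c_\la,\qquad\|g\|_{Z([t_0,t_0+h])}\ls1 .
\]
Lemma \ref{lin}, applied to $u-g$, yields $\|\delta_hu(t_0)\|_2\ls\la^{-2}c_\la$. Apply the lemma again, to $\delta_hu$ on $[t_0,t_1-h]$ with $V=|u|^p+|u(\cdot+h)|^p$. In the critical case, interpolate between $L^{r_0}$ and $L^\infty$. Since $4\theta+4/Q=2$, in both cases
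\begin{equation}\label{diff}
\la^{4/Q}\|\delta_hu_\la\|_{L^Q([t_0,t_1-h]\times X)}\ls e_\la .
\end{equation}

\textbf{Step 2. (Recovering $u_\la$.)} Put
\[
b_\la=\la^{4/Q-4}\|P_\la F(u)\|_{L^Q(I\times X)},\qquad y_\la=\la^{4/Q_1}\|u_\la\|_{L^{Q_1}_tL^Q_z}.
\]
We claim that
\begin{equation}\label{rec}
[u_\la]_\la\ls\tilde e_\la+b_\la,\qquad y_\la\ls\tilde e_\la+[u_\la]_\la .
\end{equation}
By the equation, $[u_\la]_\la\ls\la^{4/Q}\|u_\la\|_{L^Q}+b_\la$.

If $\la<\la_I$, then $|I|<2\la^{-4}$ and Step 1 gives $\|u_\la\|_{L^\infty L^2}\ls\la^{-2}c_\la$. Bernstein's inequality, with the same interpolation in the critical case, gives $\|u_\la\|_{L^\infty L^Q}\ls e_\la$. Integration in time proves \eqref{rec}.

If $\la\ge\la_I$, take $h=\la^{-4}\le|I|/2$ and let $a(t)=h^{-1}\int_t^{t+h}u_\la\,ds$. Then
\[
\Delta^2a=-ih^{-1}\delta_hu_\la-h^{-1}\int_t^{t+h}P_\la F(u)\,ds,
\]
so $\la^{4/Q}\|a\|_{L^Q}\ls e_\la+b_\la$. Both $u_\la(t)-a(t)$ and $u_\la(t+h)-a(t)$ are averages of differences controlled by \eqref{diff}. This gives the first bound in \eqref{rec}. The second follows from Sobolev's inequality in time, $\|u_\la\|_{L^\infty L^Q}\ls[u_\la]_\la$, and interpolation.

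\textbf{Step 3. (The nonlinear term.)} Write $F(u)=O(|u_{\le\la}|^{1+p})+O(|u_{>\la}|^{1+p})$. Estimate the first part in $L^Q$ and the second in $L^{Q'}$. Since $2D\theta\le4$, Bernstein's inequality gives, at each time,
\[
\la^{-4}\|P_\la F(u)\|_Q\ls\la^{-4}\|u_{\le\la}\|_{Q_1}^{1+p}+\|u_{>\la}\|_Q^{1+p}\ls\Big(\sum_\mu\min(1,\mu/\la)^{\frac4{1+p}}\|u_\mu\|_Q\Big)^{1+p}.
\]
Taking the $L^Q$ norm in time,
\begin{equation}\label{nonl}
b_\la\ls\Big(\sum_\mu\min(\mu/\la,\la/\mu)^{4/Q_1}y_\mu\Big)^{1+p}.
\end{equation}
Hence $\|b\|_{\ell^Q}\ls\|y\|_{\ell^Q}^{1+p}$. With \eqref{rec} we obtain $\|u\|_Z\ls\|\tilde e\|_{\ell^Q}+\|u\|_Z^{1+p}$. The last term is absorbed if $\delta$ is small.
\end{proof}

\begin{proposition}\label{lwp}
Every $u_0\in H^2$ has a weak solution on some $[-T,T]$ with $Z$-norm at most $1$. In the subcritical case $T$ depends only on $\|u_0\|_{H^2}$. Weak solutions with finite $Z$-norm are unique, conserve energy, and are continuous in $H^2$. On a family of solutions bounded in $L^\infty H^2\cap Z$, the solution depends on the datum in a Lipschitz way in $L^2$ and continuously in $H^2$, uniformly in time.
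\end{proposition}

\begin{proof}
Uniqueness and the Lipschitz bound follow from Lemma \ref{lin}.

For existence, let $u^N$ solve the equation with nonlinearity $F_N$ and datum $P_{\le N}u_0$. As $F_N$ is globally Lipschitz on $L^2$, this solution is global. Gronwall's inequality for $\delta_hu^N$ shows that $\partial_tu^N\in L^\infty_{loc}L^2$, so $u^N\in L^\infty_{loc}H^4$. Thus $u^N$ conserves its mass and its truncated energy, and is bounded in $H^2$ uniformly in $N$. Its $Z$-norm is finite, by the $H^4$ bound and \eqref{nonl}.

On $[0,T]$, $\|\tilde e\|_{\ell^Q}\to0$ as $T\to0$, uniformly in $N$. In the subcritical case the convergence is also uniform on bounded sets of data. Lemma \ref{apriori} and a continuity argument give $\|u^N\|_{Z([0,T])}\le\delta/2$ for some $T$ independent of $N$. Negative times are treated by time reversal. By local compactness a subsequence converges to a weak solution with the same bounds, and $E(u(t))\le E(u_0)$.

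Now let $u$ be any weak solution with finite $Z$-norm. By uniqueness and the construction just given, every time is a local maximum of $E(u(t))$. This function is also lower semicontinuous. It is therefore continuous, and hence constant. Both parts of the energy are weakly lower semicontinuous on $H^2$. So weak convergence in $H^2$, together with convergence of mass and energy, implies strong convergence. This gives continuity in time. Applied to $u_j(t_j)$, where $u_j(0)\to u(0)$ in $H^2$ and $t_j\to t$, and combined with the $L^2$ bound, it gives continuous dependence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The conservation laws bound the $H^2$ norm, so Proposition \ref{lwp} can be iterated with a fixed time step. The resulting $Z$-bounds depend only on $R$ and $T$, which gives \eqref{lip}.
\end{proof}

\section{The spacetime bound in the energy-critical case}\label{sec4}
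Assume the hypotheses of Theorem \ref{thm1}. Put $\beta=\frac{D-4}2$ and $r_*=\frac{2(D+4)}{D-4}$. We use the following Euclidean result.

\begin{theorem}[\cite{Pau} for $D=8$, \cite{MXZ} for $D\ge9$]\label{euc}
Every datum in $\dot H^2(\R^D)$ has a global solution $U\in C(\R;\dot H^2)$ of the defocusing energy-critical equation. It conserves energy, satisfies $\|U\|_{L^{r_*}(\R\times\R^D)}\le C(E(U))$, and $e^{-is\Delta^2}U(s)$ converges in $\dot H^2$ as $s\to\pm\infty$.
\end{theorem}

Any distributional solution in $L^\infty\dot H^2\cap L^{r_*}_{t,z}$ coincides with one of these. Indeed, the difference $w$ of two such solutions with the same datum lies in $\dot H^2\cap\dot H^{-2}$, locally uniformly in time. So $w\in L^r_{t,z}$ on bounded intervals, for $r=\frac{2(D+4)}D$. The Euclidean Strichartz estimate from $L^{r'}$ to $L^r$ (see \cite{Pau}) gives $\|w\|_r\ls(\|U_1\|_{r_*}^p+\|U_2\|_{r_*}^p)\|w\|_r$, and $w=0$ follows by subdivision.

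On $X$, if $\|u\|_{L^\infty H^2}\le R$, then
\begin{equation}\label{gmo}
\|u\|_{L^{r_*}(I\times X)}^{r_*}\ls_R\|u\|_{Z(I)}^Q .
\end{equation}
This is the usual refined Sobolev argument. We have $|u_{\le\la}|\ls\la^\beta$ and $\beta(r_*-Q)=4$, so at each time
\[
\|u\|_{r_*}^{r_*}\ls\|u\|_Q^Q+\sum_\la\la^{\beta r_*}|\{|u_{>\la}|>\la^\beta\}|\ls\|u\|_Q^Q+\sum_\la\la^4\|u_{>\la}\|_Q^Q\ls\sum_\la\la^4\|u_\la\|_Q^Q .
\]

\begin{proposition}\label{bound}
For each $R$ there are $T_0,C_0>0$ such that every weak solution with $|I|\le T_0$, $\|u\|_{L^\infty(I;H^2)}\le R$ and $\|u\|_{Z(I)}<\infty$ satisfies $\|u\|_{Z(I)}\le C_0$.
\end{proposition}

\begin{proof}
Let $\delta$ be as in Lemma \ref{apriori}. If the statement fails, then for every integer $N$ there are solutions $u_j$ on $I_j=[0,T_j]$, with $T_j\to0$, $\|u_j\|_{L^\infty H^2}\le R$ and $\|u_j\|_{Z(I_j)}^Q=N\delta^Q$. We show that $N\ls1$. Constants depend on $R$, but not on $N$ unless this is stated. We pass to subsequences freely.

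\textbf{Step 1. (Concentration.)} Divide $I_j$ into $N$ intervals $J$ on which the $Z$-norm equals $\delta$. On each of them, Lemma \ref{apriori} and $\sum c_\la^{r_0}\ls1$ give
\[
1\ls\sup_\la\min(1,\la/\la_J)^{4/(1+p)}A_\la^{Q-r_0}.
\]
So $A_\la\gs1$ for some $\la\gs\la_J$. Also $|\partial_tP_\la u_j|\ls\la^{4+\beta}$. We obtain $N$ \emph{frames} $(\la_j,t_j,z_j)_j$, with $\la_j\to\infty$, such that
\begin{equation}\label{bubble}
|P_{\la_j}u_j(t,z_j)|\ge c\la_j^\beta\qquad\text{for }t_j<t<t_j+c\la_j^{-4}.
\end{equation}
These $N$ time intervals are disjoint and lie in $I_j$. Call two frames equivalent if
\[
\la_j/\la_j'+\la_j'/\la_j+\la_j^4|t_j-t_j'|+\la_j\operatorname{dist}(z_j,z_j')
\]
is bounded. We may assume that it tends to infinity otherwise.

\textbf{Step 2. (Each class has $O(1)$ members.)} Fix a frame, and define for $y\in\R^D$
\[
U_j(s,y)=\la_j^{-\beta}u_j(t_j+\la_j^{-4}s,z_j+y/\la_j).
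\]
The left endpoint $-\la_j^4t_j$ of its time interval tends to some $a\in[-\infty,0]$. On every ball of radius $\la_j$ we have $\|\nabla^2U_j(s)\|_2+\|U_j(s)\|_Q\ls1$. By the equation, $U_j$ is equicontinuous in time with values in $L^2_{loc}$. Hence $U_j$ converges in $L^2_{loc}$, locally uniformly in time, to a solution $U\in L^\infty\dot H^2(\R^D)$. By \eqref{gmo}, $U\in L^{r_*}$. So $U$ is the restriction of a solution from Theorem \ref{euc}, with $E(U)\ls1$. In particular $\|U\|_{r_*}\ls1$, independently of $N$.

By \eqref{bubble}, each frame in the class gives a scale $\mu$, a point $y$ and an interval of length $c\mu^{-4}$ on which $|P_\mu U(s,y)|\ge c\mu^\beta$. Here $P_\mu$ is the homogeneous projection on $\R^D$. On this interval, Bernstein's inequality gives $\|U(s)\|_{r_*}^{r_*}\gs\mu^4$. The intervals are disjoint, so the class has $O(1)$ members.

We also get $E(U)\gs1$, and hence $\|\Delta U(s)\|_2\gs1$ for all $s$. Let $U_-$ be the limit of $e^{-is\Delta^2}U(s)$ as $s\to a$. Choose $\psi$ with
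\[
\hat\psi\in C_c^\infty(\R^D\setminus0),\qquad\|\Delta^{-1}\psi\|_2=1,\qquad|\ip{U_-,\psi}|\gs1 .
\]
Let $v_j$ be the free solution on $X$ whose value at time $t_j$ is the periodization of $\la_j^{D/2+2}\psi(\la_j(z-z_j))$. Then
\begin{equation}\label{pair}
\ip{u_j,v_j}(t_j+\la_j^{-4}s)=\int_{\R^D}U_j(s)\,\overline{e^{is\Delta^2}\psi}\,dy .
\end{equation}

\textbf{Step 3. (Each class is visible in the initial datum.)} We claim that
\begin{equation}\label{vis}
\ip{u_j(0),v_j(0)}\to\ip{U_-,\psi}.
\end{equation}
If $a$ is finite, this follows from \eqref{pair}. Let $a=-\infty$. In this step we drop the index $j$ from $u$, $v$, $\la$ and $I$, and constants may depend on $N$ and $\psi$. Put $t_*=t_j-T\la^{-4}$ with $T\ge1$. By \eqref{pair}, it suffices to show that $\ip{u,v}(t_*)-\ip{u,v}(0)$ tends to zero when first $j\to\infty$ and then $T\to\infty$.

Choose $h_0\in(0,1)$ with $h_0|\zeta|^4\le1$ on $\operatorname{supp}\hat\psi$, and let $h=h_0\la^{-4}$. Define $w$ in the same way as $v$, starting from $(e^{-ih_0\Delta^2}-1)^{-1}\psi$. Then $v(t)=w(t-h)-w(t)$ and $\|w(t)\|_2\ls\la^2$. By \eqref{disp} with $\nu=d\ge1$, we have $\|w(t)\|_\infty\ls\la^{D/2+2}T^{-d/2}$ for $t\le t_*$. Interpolating with the $L^2$ bound, and with the $L^{r_0}$ estimate of Proposition \ref{str}, we find
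\begin{equation}\label{ext}
\sup_{t\le t_*}\|w(t)\|_Q\ls\la^4T^{-c},\qquad\|w\|_{L^Q([0,t_*]\times X)}\ls\la^{4\theta+2}T^{-c}.
\end{equation}
By the equation,
\[
\ip{\delta_hu,w}(t)=\ip{u,v}(t)+i\int_t^{t+h}\ip{F(u(s)),w(s-h)}\,ds .
\]
For $t\le t_*$ the integral is $O(T^{-c})$, by \eqref{ext}. So we may work with $\ip{\delta_hu,w}$, whose time derivative is $i\ip{\delta_hF(u),w}$. With $V=|u|^p+|u(\cdot+h)|^p$, its increment over $[0,t_*]$ is at most
\[
C\|V^{1/2}\delta_hu\|_{L^2([0,t_*]\times X)}\|V^{1/2}w\|_{L^2([0,t_*]\times X)} .
\]
Interpolation between $H^2$ and $H^{-2}$ gives $\|\delta_hu(0)\|_2\ls h^{1/2}$. By Lemma \ref{lin}, the first norm is $O(\la^{-2})$.

For the second, fix a small dyadic $\eta$. Since $a=-\infty$, we have $\la/\la_I\to\infty$. Split
\[
u=u_{\le\la_I}+\sum_{\la_I<\mu\le\eta\la}u_\mu+u_{>\eta\la}.
\]
The equation and the $H^2$ bound give $[u_{\le\la_I}]_{\la_I}\ls1$. To the first two parts apply \eqref{w1}, with the free solutions $w$ and $w(\cdot-h)$, and sum as in Lemma \ref{weight}. To the last part apply H\"older's inequality, \eqref{ext}, and $\|u_{>\eta\la}\|_{L^Q}^p\ls(\eta\la)^{-8\theta}$. This gives
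\[
\|V^{1/2}w\|_{L^2([0,t_*]\times X)}^2\ls\la^4\big(\eta^{2\sigma}+\eta^{-8\theta}T^{-2c}\big).
\]
Letting $j\to\infty$, $T\to\infty$ and $\eta\to0$, in this order, proves \eqref{vis}.

\textbf{Step 4. (There are $O(1)$ classes.)} Choose one frame in each class. The corresponding functions $\Delta^{-1}v_j(0)$ have $L^2$ norms tending to $1$. They are asymptotically orthogonal. If the scales are not comparable, the Fourier supports are disjoint. Otherwise evaluate the inner product at time $t_j$. It tends to zero by \eqref{disp} if $\la_j^4|t_j-t_j'|\to\infty$, and by spatial decay in the remaining case. Since $\ip{u_j,v_j}=\ip{\Delta u_j,\Delta^{-1}v_j}$, Bessel's inequality and \eqref{vis} bound the number of classes. With Step 2, this gives $N\ls1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The solution from Proposition \ref{lwp} stays bounded in $H^2$. Suppose that its maximal time $T^*$ is finite. By Proposition \ref{bound}, $\|u\|_{Z([0,T^*))}<\infty$. The solution has a weak limit in $H^2$ at $T^*$, and restarting from this limit extends it, which is a contradiction. Proposition \ref{bound} also bounds $\|u\|_{Z([-T,T])}$ in terms of $T$ and $\|u_0\|_{H^2}$. The remaining assertions follow from Proposition \ref{lwp}.
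\end{proof}

\section{Breakdown of Lipschitz dependence}\label{sec5}
In every case of Theorem \ref{thm3} we have $D\ge8$, which we now assume. We begin with the action identity.

\begin{lemma}\label{action}
There is $\eta_0>0$ with the following property. Let $\mathcal S$ be a translation invariant family of weak solutions satisfying {\rm(ii)}, and let $f\in L^2$ have compact Fourier support. For $0\le\gamma\le1$, let $u^\gamma\in\mathcal S$ have datum $\gamma f$ and satisfy $\|u^\gamma\|_{L^\infty H^2}\le\eta_0$. Then, for $0\le t\le T$ and $0\le\gamma_0\le1$,
\begin{equation}\label{act}
\int_0^{\gamma_0}\im\ip{\partial_\gamma u^\gamma(t),u^\gamma(t)}\,d\gamma=\frac pQ\int_0^t\|u^{\gamma_0}(s)\|_Q^Q\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $f$. We first show that $u=u^\gamma$ is bounded in $H^s$ on $[0,T]$ for each $s<4$. With $g=\gamma f$, conservation of mass gives
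\[
\frac d{dt}\|u-g\|_2^2=2\im\ip{u-g,\Delta^2g}+2\im\ip{F(u)-F(g),g}=O(\|u-g\|_2).
\]
Here $|u|^pg\in L^2$, because $g\in L^2\cap L^\infty$ and $2p\le\frac{2D}{D-4}$. Thus $\|\delta_hu(0)\|_2\ls h$. By (ii), $\partial_tu$ is bounded in $L^2$. So $(1+\Delta^2+V)u$ is bounded in $L^2$, where $V=|u|^p1_{|u|>1}$. If $\eta_0$ is small, $V$ is small in $L^{D/4}$. By Sobolev embedding, multiplication by $V$ is then small from $H^2$ to $H^{-2}$ and from $H^s$ to $H^{s-4}$, for a given $s\in(2,4)$. A Neumann series gives the $H^s$ bound.

Let $q=\min(3,Q)>2$, and fix $s<4$ with $q(1-2/s)>1$; this determines $\eta_0$. Interpolation with (ii) gives $\|u^\gamma-u^{\gamma'}\|_Q\ls|\gamma-\gamma'|^{1-2/s}$. For any two weak solutions,
\[
\frac d{dt}\im\ip{u,v}=\int(|u|^p-|v|^p)\re(u\bar v).
\]
For complex numbers $a,b$,
\[
(|a|^p-|b|^p)\re(a\bar b)=\frac pQ(|a|^Q-|b|^Q)+O\big((|a|+|b|)^{Q-q}|a-b|^q\big).
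\]
This is clear when $|a-b|\ge|b|/2$. Otherwise the error is smooth, antisymmetric in $(a,b)$, and has zero differential on the diagonal, so it vanishes there to third order.

Apply these formulas to $u^{\gamma_{l+1}}$ and $u^{\gamma_l}$, where $\gamma_l=l\gamma_0/L$. Integrate from time $0$, where $\im\ip{u^{\gamma_{l+1}},u^{\gamma_l}}=0$, and sum over $0\le l<L$. The main terms telescope, and the errors total $O(L^{1-q(1-2/s)})$. Since $\gamma\mapsto u^\gamma(t)$ is Lipschitz in $L^2$, we obtain \eqref{act} as $L\to\infty$.
\end{proof}

Let $S(\la,\rho)$ be the norm of $\U:L^2\to L^Q([0,2\pi]\times X)$ on functions with Fourier support in $\{|k|\le\la,\ |\xi|\le\rho\}$. When $d=0$ we take $\rho=0$.

\begin{proposition}\label{nec}
Suppose that there are $A>0$ and sequences $\la_j\ge1$, $\rho_j\ge0$ such that $S_j=S(\la_j,\rho_j)$ satisfies
\begin{equation}\label{seq}
\la_j\rho_j\to0,\qquad\la_j^{-4\theta}S_j\to\infty,\qquad S(K\la_j,K\rho_j)\le K^AS_j\quad\text{for all dyadic }K .
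\end{equation}
Then there is no Lipschitz flow.
\end{proposition}

\begin{proof}
Suppose that $\mathcal S$ is one.

\textbf{Step 1. (Long times.)} For an integer $L\ge1$, let $\mathcal S_L$ consist of those $u$ for which $L^{4/p}u(L^4t,Lz)$ belongs to $\mathcal S$. By (ii) and translation invariance, a member of $\mathcal S$ whose datum is $2\pi/L$-periodic in $\alpha$ stays periodic. So $\mathcal S_L$ is a Lipschitz flow. It satisfies (i) with constants depending on $L$, and (ii) for $|t|\le L^4T$ with the \emph{same} constant as $\mathcal S$.

Let $a_j=S_j^{-Q/p}$. Choose $f_j$ with Fourier support in $\{|k|\le\la_j,\ |\xi|\le\rho_j\}$ such that
\begin{equation}\label{extr}
\|f_j\|_2=a_j,\qquad\|\U f_j\|_{L^Q([0,2\pi]\times X)}\ge\tfrac12S_ja_j=\tfrac12a_j^{2/Q}.
\end{equation}
Then $\|f_j\|_{H^2}\ls(\la_j^{4\theta}/S_j)^{Q/p}\to0$. Let $L_j\to\infty$ slowly. We obtain solutions $u^\gamma\in\mathcal S_{L_j}$ with data $\gamma f_j$, $0\le\gamma\le1$, for which (ii) and Lemma \ref{action} hold up to a time $2\pi N_j$, with integers $N_j\to\infty$. From now on we drop the index $j$. All terms $o(\cdot)$ are uniform in $\gamma$.

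\textbf{Step 2. (A period with little interaction.)} By (ii), $\|\partial_\gamma u^\gamma(t)\|_2\ls a$. So \eqref{act} gives $\int_0^{2\pi N}\|u^\gamma\|_Q^Q\,dt\ls a^2$. For each $\gamma$ there is therefore an interval $J=[2\pi l,2\pi(l+1)]$, with $0\le l<N$, such that $\|u^\gamma\|_{L^Q(J\times X)}^Q\ls a^2/N$.

Applying (ii) to spatial translates gives $\|\nabla_\alpha u^\gamma\|_2\ls\la a$ and $\|\nabla_xu^\gamma\|_2\ls\rho a$. So the part of $u^\gamma$ with frequencies outside $\{|k|\le K\la,\ |\xi|\le K\rho\}$ has norm $O(a/K)$. Inside this set, $e^{2\pi i|\zeta|^4}=1+O(K^4\la^2\rho^2)$. Duhamel's formula, the dual of the estimate defining $S(K\la,K\rho)$, and the identity $Sa^{2/Q'}=a$ now give
\[
\|u^\gamma(2\pi(l+1))-u^\gamma(2\pi l)\|_2\ls a\big(K^{-1}+K^4\la^2\rho^2+K^AN^{-1/Q'}\big).
\]
As $K$ is arbitrary, the left side is $o(a)$. Apply (ii) backward from time $2\pi l$ to the solutions $u^\gamma(\cdot+2\pi)$ and $u^\gamma$. We find that $g^\gamma=u^\gamma(2\pi)-\gamma f$ satisfies $\|g^\gamma\|_2=o(a)$.

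\textbf{Step 3. (The first period.)} At $t=2\pi$,
\[
\im\ip{\partial_\gamma u^\gamma,u^\gamma}=\im\ip{\partial_\gamma u^\gamma,g^\gamma}+\im\ip{\partial_\gamma g^\gamma,\gamma f}.
\]
Integrate over $0\le\gamma\le1$, by parts in the second term. The result is $o(a^2)$. By \eqref{act}, $u=u^1$ satisfies $\|u\|_{L^Q([0,2\pi]\times X)}=o(a^{2/Q})$.

Let $P$ be a smooth multiplier equal to $1$ on $\{|k|\le\la,\ |\xi|\le\rho\}$ and supported in the double of this set. Then
\[
\U f=Pu(t)-i\int_0^te^{i(t-s)\Delta^2}PF(u)\,ds .
\]
By \eqref{seq} and the Christ--Kiselev lemma,
\[
\|\U f\|_{L^Q}\ls\|u\|_{L^Q}+S^2\|u\|_{L^Q}^{p+1}=o(a^{2/Q}),
\]
since $S^2=a^{-2p/Q}$. This contradicts \eqref{extr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The last condition in \eqref{seq} can be arranged as follows. Bernstein's inequality gives $S(\la,\rho)\ls\la^{D\theta}\le\la^2$ for $\rho\le\la$. Given $(\la,\rho)$ with $S(\la,\rho)\ge1$, and $A>2$, choose a dyadic $K_0$ maximizing $K^{-A}S(K\la,K\rho)$. Then $K_0\ls\la^{2/(A-2)}$. The pair $(K_0\la,K_0\rho)$ satisfies the last condition in \eqref{seq}. Since $A>4\theta$, its value of $\la^{-4\theta}S$ is no smaller than that of $(\la,\rho)$.

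Suppose that $(n-d-6)p>4$, that is, $(n-d-4)\theta>1$. Let $r_n(m)$ be the number of $k\in\Z^n$ with $|k|^2=m$. It is classical that $r_n(m)\sim m^{n/2-1}$ for $n\ge5$. Take $m=\la^2$ and $\varphi=r_n(m)^{-1/2}\sum_{|k|^2=m}e^{ik\cdot\alpha}$. Then $|\varphi|\gs\la^{(n-2)/2}$ for $|\alpha|\le c/\la$. If $d\ge1$, let $\rho=\la^{-1-\eta}$ and multiply $\varphi$ by $\rho^{d/2}\psi(\rho x)$, where $\hat\psi\ge0$ is a bump in the unit ball. Since $\la\rho\to0$, the free evolution has modulus $\gs\rho^{d/2}|\varphi|$ for $|x|\le c/\rho$ and $0\le t\le2\pi$. For every $d\ge0$ we obtain
\[
\la^{-4\theta}S(\la,\rho)\gs\la^{(n-d-4)\theta-1-d\eta\theta}\to\infty
\]
if $\eta$ is small. If $A$ is large, then $K_0^2\la\rho\to0$. So Proposition \ref{nec} applies.

Now let $d=0$, $n\ge8$ and $(n-6)p=4$, and suppose that a Lipschitz flow exists. By Proposition \ref{nec} and the first paragraph, $S(\la,0)\ls\la^{4\theta}=\la^{(n-2)/2-n/Q}$. Test this on
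\[
f=\la^{(n-2)/2}\sum_{\la^2/4<m\le\la^2}\frac{a_m}{r_n(m)}\sum_{|k|^2=m}e^{ik\cdot\alpha},\qquad\|f\|_2\ls\|a\|_{\ell^2}.
\]
Bernstein's inequality gives
\[
\|\U f\|_{L^Q(\T^n)}\gs\la^{-n/Q}|\U f(0)|=\la^{4\theta}\Big|\sum_{\la^2/4<m\le\la^2}a_me^{itm^2}\Big| .
\]
This proves \eqref{rudin} on each of these ranges of $m$, and the Littlewood--Paley inequality gives \eqref{rudin} in full. For $n=8$ we have $Q=4$, and \eqref{rudin} is false, because $\|\sum_{m\le L}e^{itm^2}\|_4^4\gs L^2\log L$ (see \cite{Rudin}).
\end{proof}

\section{Further remarks}\label{sec6}
1. \emph{The remaining dimensions.} For the energy-critical equation with $d\ge1$, the four values $3d+5\le n\le3d+8$ are not decided here. There is a corresponding gap between Theorems \ref{thm2} and \ref{thm3} when $d\ge1$. The loss occurs in Lemma \ref{scal}(b), which has the exponent $(2-d)\theta_r$, whereas the example of Section \ref{sec5} gives $-d\theta_r$. The condition $D\ge8$ in Theorem \ref{thm1} comes from Theorem \ref{euc}.

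2. \emph{Smooth solutions on $\T^8$.} The obstruction on $\T^8$ is only logarithmic. Lewko \cite{Lew} has bounded the $\La(4)$ constant of the first $L$ squares by a power of $\log L$, and Demeter \cite{Dem} has shown that its order is $(\log L)^{1/4}$. It is natural to ask whether smooth solutions of the cubic equation on $\T^8$ are global.

3. \emph{Other tori and long time behavior.} For $n\ge d+4$ our proofs use the arithmetic of the square torus, and the thresholds may be different on irrational tori. We make no claim about scattering.

\end{document}
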